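\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\Nc}{\mathrm{N}^{\mathrm{coh}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title[Cartesian fibrations of arbitrary variance]{Cartesian fibrations of $(\infty,n)$-categories of arbitrary variance}
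\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define (co)cartesian simplices and fibrations of arbitrary variance by horn filling conditions in the simplicial nerves of $(\infty,n)$-categories, for $1\le n\le\omega$. We prove that a fibration of categories enriched in $(n-1)$-complicial sets is an enriched fibration of a given variance if and only if its coherent nerve is a fibration of that variance. This extends the comparison theorem of Gagna, Harpaz and Lanari from $n=2$ and four variances to every $n$ and all $2^n$ variances. The same characterization holds for fibrations of complicial sets, and leads to a model structure for each variance. Our horns carry conditions only on the faces singled out by a parity rule, and we show that none of these faces can be left out.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

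A cartesian fibration of higher categories can be described in two languages. In the enriched one, an arrow is cartesian when a square of mapping objects is a pullback, and one proceeds by induction on the dimension. In the simplicial one, an edge is cartesian when certain horns can be filled; this is the form suited to model structures and anodyne maps. For $\infty$-categories the two descriptions were matched by Lurie \cite[Proposition 2.4.1.10]{HTT}. For $(\infty,2)$-categories there are four variances. Gagna, Harpaz and Lanari defined all four in terms of scaled simplicial sets, and their main theorem \cite[Theorem 4.2.4]{GHL} says that the scaled coherent nerve preserves and detects each of them.

In dimension $n$ there are $2^n$ variances, since in each dimension one may ask for cartesian or for cocartesian lifts. On the enriched side these are permuted by the dualities. On the simplicial side only one non-trivial duality is visible, the reversal of the order of vertices, so a description by horns does not transfer from one variance to the others. Already for $n=2$ the cases look different. The inner fibrations of \cite{GHL} involve the triangle $\{k-1,k,k+1\}$ of an inner horn $\Lambda^m_k$, while the outer ones involve the triangles $\{0,1,m\}$ and $\{0,m-1,m\}$ of the outer horns and need an additional whiskering axiom.

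In this paper we prove the comparison for every $1\le n\le\omega$ and every variance, with one definition for all cases. We also allow both kinds of lifts, or neither, to be required in any given dimension. Call a face $S\ni k$ of $\Delta^m$ \emph{$k$-critical} if every vertex outside $S$ is separated from $k$ by an odd number of vertices of $S$. The horns $\Lambda^m_k$ to be filled are those in which each proper critical face is cartesian or cocartesian, according as $k$ has odd or even position in it. For an arbitrary functor, we show that the resulting lifting properties single out exactly those simplices whose top cell is (co)cartesian and remains so after whiskering. We deduce that the simplicial and enriched notions of fibration agree. This is Theorem~\ref{t:main}, which applies to complicial sets, and Theorem~\ref{t:coherent}, which is its form for the coherent nerve. We then construct a model structure whose fibrant objects are the fibrations of a given variance (Theorem~\ref{t:model}), and prove that the condition on each critical face is necessary (Proposition~\ref{p:sharp}).

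Much has been done since \cite{GHL} appeared. For $n=2$, Abell\'an and Stern obtained a model structure and a Grothendieck construction \cite{AS1,AS2}, and Abell\'an, Haugseng and Martini characterized the four variances by a pullback square \cite{AHM}. The enriched notion and its straightening were developed by Nuiten for finite $n$ \cite{Nui} and by Loubaton for $n=\omega$ \cite{LouT}. Two works are closest to ours. In \cite[\S5]{LouD}, Loubaton sets up a model structure on stratified sets with a second marking, and shows that a simplicial and a globular definition of Grothendieck fibration agree. That work is built on the Gray cylinder and on the odd, even and total dualities, whose orbits consist of four variances each. Gepner and Heine \cite{GH} characterize the fibrations of alternating variance by lifting conditions for face inclusions of orientals and of their duals. To our knowledge, for $n\geq 3$ there was neither a description by horns for arbitrary variance nor a comparison through the coherent nerve.

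Several of our tools have older sources. Parity conditions on the faces of a horn go back to Street's admissible horns \cite{Str}, and horn filling in Street nerves is treated as the solving of an equation in \cite{LouK}. The folding operators of \S\ref{s:folding} are adapted from Steiner \cite{Ste13}. The coherent nerve is modelled on Verity's \cite{Ver2}. We rely on Campion's pasting theorem \cite{Cam} and on Loubaton's theorem that complicial sets model $(\infty,n)$-categories \cite{LouC}.

The paper is organized as follows. Section~\ref{s:prelim} fixes the enriched definitions and states the results we use. Section~\ref{s:horns} contains the combinatorics of orientals. In Section~\ref{s:fibrations} we define cartesian simplices and prove the comparison for any nerve represented by orientals, and in Section~\ref{s:enriched} we show that the coherent nerve is of this kind. Section~\ref{s:model} constructs the model structures. Section~\ref{s:complements} deals with sharpness and with the case $n=2$, where we also point out a restriction needed in the outer whiskering axiom of \cite{GHL}.

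\section*{Vistas and applications}

By duality, the straightening theorems of \cite{Nui,LouT} apply to enriched fibrations of every variance. Combined with them, Theorem~\ref{t:model} gives a simplicial presentation of diagrams of $(\infty,n)$-categories indexed by any of the $2^n$ duals of a complicial set. We do not construct a point-set straightening functor, and our bases are always fibrant.

\section{Preliminaries}\label{s:prelim}

Throughout the paper $1\le n\le\omega$, with the convention $\omega-1=\omega$.

\subsection{Cells and contexts}

We write $\Cat_\omega$ for the $\infty$-category of $(\infty,\omega)$-categories, that is, of complete Segal $\Theta$-spaces; see \cite{LouT}. The $(\infty,n)$-categories form a full subcategory $\Cat_n$ with reflector $\tau_n$, and $\Cat_n$ is the $\infty$-category of $\Cat_{n-1}$-enriched $\infty$-categories. The \emph{gaunt} $\omega$-categories, namely the strict ones whose invertible cells are identities, form a full subcategory of $\Cat_\omega$ with discrete mapping spaces.

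The suspension $\Sigma X$ has objects $0,1$, with $X$ as mapping category from $0$ to $1$. Put $D_r=\Sigma^r(\ast)$ and $\partial D_r=\Sigma^r\emptyset$. An \emph{$r$-cell} of $X$ is a map $D_r\to X$, and two cells are \emph{equivalent} if they are homotopic as maps. The functors $\Map(D_r,-)$ jointly detect equivalences. The \emph{$0$-end} of a cell is its source, and the \emph{$1$-end} is its target.

A map $b\colon\partial D_r\to X$ determines an iterated mapping category whose objects are the $r$-cells with boundary $b$. We call it a \emph{mapping category of depth $r$}; for $r=0$ it is $X$. For $r\ge1$, an $r$-cell is an arrow in a mapping category of depth $r-1$, and it is \emph{invertible} if this arrow is an equivalence. A $j$-cell $a$ induces functors $a\circ_{j-1}-$ and $-\circ_{j-1}a$ between mapping categories of depth $j$, and hence between those of any depth $r\ge j$. A composite of such functors is a \emph{context}. Contexts are natural in $X$. A \emph{whiskering} of an $r$-cell is its image under a context, possibly empty, made of cells of dimension less than $r$.

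\begin{lemma}\label{l:equiv}
Let $F\colon X\to Y$ be essentially surjective on the mapping categories of every depth $r\geq0$. If $F$ reflects invertibility of cells, or if $X,Y\in\Cat_n$ with $n$ finite, then $F$ is an equivalence.
\end{lemma}

\begin{proof}
The hypotheses pass to mapping categories. Suppose that $F$ reflects invertibility. The map of cores $F^\simeq$ is surjective on $\pi_0$, and the map it induces on paths from $x$ to $x'$ is a base change of $X(x,x')^\simeq\to Y(Fx,Fx')^\simeq$. By induction on $s$, for all such $F$ at once, $F^\simeq$ is $s$-connected for every $s$. So $F$ is an equivalence on the cores of all mapping categories, and $\Map(D_r,F)$ is an equivalence by induction on $r$. This covers $\infty$-groupoids. For finite $n$, induction on $n$ then shows that $F$ is fully faithful, and it is essentially surjective.
\end{proof}

\subsection{Enriched fibrations}

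Let $p\colon\E\to\B$ be a map in $\Cat_\omega$. We say \emph{$1$-cartesian} for cartesian and \emph{$0$-cartesian} for cocartesian.

\begin{define}\label{d:cell}
An arrow $a\colon u\to v$ of $\E$ is \emph{$1$-cartesian} if for every object $w$ the functor
\[
\Phi_w\colon\E(w,u)\longrightarrow\E(w,v)\times_{\B(pw,pv)}\B(pw,pu)
\]
is an equivalence. The definition of \emph{$0$-cartesian} arrows is dual. A $j$-cell is \emph{$e$-cartesian} if it is an $e$-cartesian arrow for the functor induced by $p$ on mapping categories of depth $j-1$. It is \emph{stably $e$-cartesian} if all its whiskerings are $e$-cartesian.
\end{define}

\begin{define}
A \emph{type} is a subset $T\subseteq\{1,2,\dots\}\times\{0,1\}$. We call $p$ an \emph{enriched $T$-fibration} if the following hold for every $(j,e)\in T$.
\begin{enumerate}
\item Given a $j$-cell of $\B$ and a lift $y$ of its $e$-end, there is an $e$-cartesian lift of the cell with $e$-end $y$.
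\item The $e$-cartesian $j$-cells are closed under whiskering.
\end{enumerate}
A \emph{variance} for $(\infty,n)$-categories is a type consisting of one pair $(j,e)$ for each integer $1\le j\le n$.
\end{define}

\begin{example}
For $n=2$ the types $\{(1,1),(2,1)\}$ and $\{(1,1),(2,0)\}$ give the enriched 2-inner and 2-outer cartesian fibrations of \cite{GHL}. The cartesian and cocartesian fibrations of \cite{Nui,GH} correspond to the two alternating variances.
\end{example}

\begin{rem}\label{r:stable}
The stably $e$-cartesian $j$-cells include the invertible ones. They are closed under equivalence, under whiskering, and under $\circ_{j-1}$, since whiskering is functorial and $e$-cartesian arrows compose. The space of $e$-cartesian lifts with a given $e$-end is empty or contractible. Hence (1) and (2) together say that the lifts in (1) exist and can be chosen stably $e$-cartesian. In \cite{GH}, stability is part of the definition of a cartesian cell.
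\end{rem}

\begin{lemma}\label{l:context}
Let $c\colon H'\to H$ be a context in $\E$ made of functors $a\circ-$ with $a$ being $1$-cartesian and functors $-\circ b$ with $b$ being $0$-cartesian. Let $\bar H'\to\bar H$ be its image in $\B$. Then $H'\to H\times_{\bar H}\bar H'$ is an equivalence.
\end{lemma}

\begin{proof}
For a single $j$-cell acting in depth $j$ this is the definition. Pullback squares are preserved by passing to mapping categories and by pasting.
\end{proof}

\subsection{Orientals}

We identify the faces of $\Delta^m$ with the non-empty subsets of $[m]$, and write $d_i$ for the face $[m]\setminus\{i\}$. For a subcomplex $K\subseteq\Delta^m$, let $\Or(K)$ be the gaunt $\omega$-category associated by Steiner \cite{Ste04} to its normalized chain complex. An $r$-cell of $\Or(K)$ is a table $(z_j^-,z_j^+)_{0\le j\le r}$ of non-negative $j$-chains, where the $z_0^\pm$ are vertices, $z_r^-=z_r^+$, and
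\[
\partial z_j^\pm=z_{j-1}^+-z_{j-1}^-\qquad(1\le j\le r).
\]
We call $z_r^\pm$ its \emph{top chain}. The composition $\circ_j$ adds the entries of degree greater than $j$. The $\omega$-functors between these $\omega$-categories and their iterated suspensions are the chain maps preserving the augmentation and the non-negative chains. Street's $m$-th oriental is $\Or^m=\Or(\Delta^m)$.

For $R\subseteq S$, a \emph{gap} of $R$ in $S$ is an element of $S\setminus R$. The \emph{height} of a vertex with respect to $R$ is the number of elements of $R$ below it. We use three facts. The first two come from \cite{Str,Ste04}, and the third is a case of \cite[Theorems B and C]{Cam}.
\begin{enumerate}
\item[(O1)] Each face $S$ determines a cell $\at S$ with top chain $S$, its \emph{atom}. The chain $\at S_j^+$ (resp.\ $\at S_j^-$) is the sum of the $j$-faces $R\subseteq S$ all of whose gaps in $S$ have even (resp.\ odd) height.
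\item[(O2)] For $j\ge1$, a $j$-cell with top chain $S_1+\dots+S_t$ is a $\circ_{j-1}$-composite, in some order, of whiskerings of $\at{S_1},\dots,\at{S_t}$. If $t=0$ it is an identity.
\item[(O3)] If $S$ is a maximal face of $K$, of dimension $j$, then $\Or(K)$ is the pushout in $\Cat_\omega$ of $\Or(K\setminus\{S\})\leftarrow\partial D_j\to D_j$, the new cell being $\at S$.
\end{enumerate}
By (O3) and induction, $\Or(K)$ is the colimit in $\Cat_\omega$ of the orientals of the faces of $K$. We write $\iota_m\colon D_m\to\Or^m$ for the atom of $[m]$. The \emph{top cell} of a map $\sigma\colon\Or^m\to X$ is $\sigma\iota_m$.

\begin{lemma}\label{l:rigid}
The only $m$-cell of $\Or^m$ with top chain $[m]$ is $\iota_m$.
\end{lemma}

\begin{proof}
By (O2) such a cell is a whiskering of $\iota_m$. Suppose that $a\circ_{j-1}\iota_m$ is defined for a non-identity $j$-cell $a$. By (O2) the first factor of $a$ is a whiskered atom $\at S$, so that $d_1S$ occurs in $\at{[m]}_{j-1}^+$. But $d_1S$ has a gap of height $1$, contradicting (O1). The same argument with $d_0S$ excludes $\iota_m\circ_{j-1}a$.
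\end{proof}

\subsection{Complicial sets and nerves}

A \emph{stratified set} is a simplicial set with a collection of \emph{thin} simplices of positive dimension, containing the degenerate ones. An $m$-simplex is \emph{$k$-complicial} if all its faces containing $\{k-1,k,k+1\}\cap[m]$ are thin, including the simplex itself.

Let $\St_n$ be the category of stratified sets with the model structure for saturated $n$-trivial complicial sets \cite{Ver1,OR}. We call its fibrant objects \emph{$n$-complicial sets}. It is combinatorial and cartesian, and its cofibrations are the monomorphisms. Filling a horn $\Lambda^m_k$ to a $k$-complicial simplex is a trivial cofibration. So is declaring $d_k\sigma$ thin, when $\sigma$ is $k$-complicial and $d_{k\pm1}\sigma$ are thin.

By \cite{LouC}, $\St_n$ presents $\Cat_n$, compatibly as $n$ varies. Under this equivalence a gaunt $\omega$-category $X$ corresponds to its Street nerve $\Hom(\Or^\bullet,X)$, whose thin simplices are those with identity top cell. By \cite{Mae}, the map from $\Delta^m$ to the Street nerve of $\Or^m$ is a trivial cofibration.

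\begin{define}\label{d:nerve}
Let $\mathcal M$ be a model category presenting $\Cat_n$, and let $Q^\bullet$ be a Reedy cofibrant cosimplicial object of $\mathcal M$ presenting $\tau_n\Or^\bullet$. The associated \emph{oriental nerve} sends a fibrant object $X$ to $\rN X=\Hom(Q^\bullet,X)$. An $m$-simplex of $\rN X$ determines a map $\Or^m\to X$ in $\Cat_\omega$, and we call it \emph{thin} if the top cell of this map is invertible.
\end{define}

\begin{example}\label{e:complicial}
We may take $\mathcal M=\St_n$ and $Q^\bullet=\Delta^\bullet$. Then $\rN X=X$; see Remark~\ref{r:thin} for the agreement of the thin simplices.
\end{example}

\begin{rem}\label{r:strictify}
The left adjoint $Q$ of $\rN$ sends monomorphisms of simplicial sets to cofibrations, and $Q(K)$ presents $\tau_n\Or(K)$ for $K\subseteq\Delta^m$. Let $p$ be a fibration between fibrant objects. Then every lifting problem of $\Or(K)\to\Or^m$ against $p$ in $\Cat_\omega$ is equivalent to one coming from a lifting problem of $K\to\Delta^m$ against $\rN p$. Moreover, every solution of the former is equivalent to a strict solution of the latter. These are standard properties of model categories, and we use them freely.
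\end{rem}

\section{Horns in orientals}\label{s:horns}

This section is concerned with strict $\omega$-categories. We describe how the missing face of a horn sits in the boundary of the top cell, and we construct the simplices that will later be used to test for cartesian cells.

\subsection{Critical faces}

Fix $m\ge1$ and $k\in[m]$.

\begin{define}
A face $S\subseteq[m]$ is \emph{$k$-critical} if $k\in S$ and, for every $v\notin S$, the number of elements of $S$ strictly between $v$ and $k$ is odd. Its \emph{parity} is the height of $k$ with respect to $S$, taken modulo $2$.
\end{define}

Equivalently, a face $S\ni k$ in which $k$ has height $e$ modulo $2$ is critical when the gaps below $k$ have height $e+1$ and the gaps above $k$ have height $e$, modulo $2$. Every critical face contains $\{k-1,k,k+1\}\cap[m]$. The face $d_i$ is critical exactly when $i\ne k$ and $i\equiv k\pmod2$.

Let $A_j$ and $B_j$ be the sums of the $k$-critical $j$-faces of parity $1$ and $0$, respectively. Note that $A_0=B_0=0$.

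\begin{prop}\label{p:decomp}
There are $j$-cells $a_j,b_j$ of $\Or^m$, for $1\le j<m$, with top chains $A_j,B_j$, such that
\[
a_{m-1}\circ_{m-2}\bigl(\cdots\bigl(a_2\circ_1(a_1\circ_0\at{d_k}\circ_0b_1)\circ_1b_2\bigr)\cdots\bigr)\circ_{m-2}b_{m-1}
\]
is the source of $\iota_m$ if $k$ is odd, and its target if $k$ is even.
\end{prop}

\begin{proof}
Write $x_j^\pm=\at{d_k}_j^\pm$ and $t_j^\pm=\at{[m]}_j^\pm$. We claim that for $0\le j<m$
\begin{equation}\label{eq:decomp}
\begin{aligned}
t_j^+&=x_j^++A_j+B_j+\partial A_{j+1},\\
t_j^-&=x_j^-+A_j+B_j-\partial B_{j+1}.
\end{aligned}
\end{equation}
Let $\delta_j^\pm$ be the left hand side minus the right hand side.

Consider a $j$-face $R$ with $k\notin R$, and compute heights with respect to $R$. The face $R\cup\{k\}$ is critical of parity $1$ exactly when $k$ has odd height and all other gaps of $R$ have even height. In this case $R$ has coefficient $-1$ in $\partial A_{j+1}$, and otherwise it has coefficient $0$. By (O1), $R$ occurs in $x_j^+$ when all gaps other than $k$ have even height, and in $t_j^+$ when in addition $k$ has even height. So $R$ does not occur in $\delta_j^+$. Likewise, $R\cup\{k\}$ is critical of parity $0$ exactly when $k$ has even height and all other gaps have odd height, and then $R$ has coefficient $1$ in $\partial B_{j+1}$. So $R$ does not occur in $\delta_j^-$.

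Thus $\delta_j^\pm$ is supported on faces containing $k$. The chains $\delta_0^\pm$ have augmentation zero, so they vanish. For $j\geq1$ we have $\partial\delta_j^\pm=\delta_{j-1}^+-\delta_{j-1}^-$, which is zero by induction. A cycle supported on faces containing $k$ is zero, because the coefficient of $R\setminus\{k\}$ in its boundary is, up to sign, its coefficient at $R$. This proves \eqref{eq:decomp}.

For $0\le j<m$, let $z^{(j)}$ be the table with entries $t_i^\pm$ in degrees $i<j$, entries $x_j^\pm+A_j+B_j$ in degree $j$, and entries $x_i^\pm$ in degrees $j<i<m$. By \eqref{eq:decomp} it is an $(m-1)$-cell, and $z^{(0)}=\at{d_k}$. Again by \eqref{eq:decomp}, $A_j$ is the top chain of a cell $a_j$ from the $(j-1)$-target of $z^{(j-1)}$ to that of $\iota_m$. Similarly $B_j$ is the top chain of a cell $b_j$ from the $(j-1)$-source of $\iota_m$ to that of $z^{(j-1)}$. Then
\[
z^{(j)}=a_j\circ_{j-1}z^{(j-1)}\circ_{j-1}b_j.
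\]
If $k$ is odd then $B_m=0$, so $z^{(m-1)}$ is the source of $\iota_m$. If $k$ is even then $A_m=0$, so it is the target.
\end{proof}

\begin{notate}\label{n:context}
We write $c_k$ for the context formed by the cells $a_j,b_j$. If $l=k\pm1$ lies in $[m]$, we put $L=\Lambda^m_k\cap\Lambda^m_l$; it consists of all faces except $[m]$, $d_k$ and $d_l$. Neither $d_k$ nor $d_l$ is critical for $k$ or for $l$, so both $c_k$ and $c_l$ are contexts in $\Or(L)$.
\end{notate}

\subsection{Congruent simplices}\label{s:folding}

Let $q\colon\Or^m\to\Sigma\Or^{m-1}$ be the map which collapses the face $[m-1]$ to the object $0$, sends $m$ to $1$, and sends $S\cup\{m\}$ to $\Sigma S$ for non-empty $S\subseteq[m-1]$. For $\sigma\colon\Or^{m-1}\to X$ put
\[
\sigma^+=\Sigma\sigma\circ q\colon\Or^m\to\Sigma X.
\]
It is constant on $[m-1]$, and its restriction to $S\cup\{m\}$ is $(\sigma|_S)^+$. By Lemma~\ref{l:rigid}, its top cell is the suspension of that of $\sigma$.

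Define $\pi_m\colon\Or^m\to D_m$ by $\pi_0=\id$ and $\pi_m=\pi_{m-1}^+$. Then $\pi_m\iota_m=\id$.

\begin{rem}\label{r:globular}
By induction on $m\geq1$, the map $\pi_m$ sends $\at{d_1}$ and $\at{d_0}$ to the source and the target of $D_m$, and every proper face containing $\{0,1\}$ is thin. Hence for $e\in\{0,1\}$ it sends $\Or(\Lambda^m_e)$ into the $e$-end $D_{m-1}\subseteq D_m$, and its proper $e$-critical faces are thin.
\end{rem}

\begin{define}
\emph{Congruence} is the equivalence relation on the $m$-simplices of a stratified set generated by $d_i\rho\sim d_{i+1}\rho$, where $\rho$ is an $(m+1)$-simplex that is both $i$-complicial and $(i+1)$-complicial.
\end{define}

All the other faces $d_s\rho$ of such a simplex are thin. For $m=2$ and $i=1$ this is the relation studied in \cite[\S2.3]{GHL}.

\begin{lemma}\label{l:fold}
In the Street nerve of $\Or^m$, the simplices $\id$ and $\iota_m\pi_m$ are congruent.
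\end{lemma}

\begin{proof}
Let $1\le i<m$. Consider the monotone maps $[m+1]\to[m]$ which agree with the codegeneracy $s^i$ outside $\{i-1,i,i+1,i+2\}$. Denote such a map, and the chain map it induces, by its four values on this set. Put
\[
\rho_i=(i-1,i-1,i,i)-(i-1,i,i,i)+(i-1,i,i,i+1).
\]
The negative term cancels the first on faces without $i$, cancels the third on faces without $i+2$, and vanishes on the remaining faces. So $\rho_i$ is a map $\Or^{m+1}\to\Or^m$. All three terms vanish on faces containing $\{i-1,i,i+1\}$ or $\{i,i+1,i+2\}$, so $\rho_i$ is $i$- and $(i+1)$-complicial. We have $d_i\rho_i=\id$. Put $\psi_i=d_{i+1}\rho_i$. Every simplex $\sigma$ is congruent to $\sigma\psi_i$, so it suffices to write $\iota_m\pi_m$ as a word in the $\psi_i$.

For $m=1$ the empty word will do. Suppose that $\iota_{m-1}\pi_{m-1}$ is a word in $\psi_1,\dots,\psi_{m-2}$, and let $W$ be the same word acting on $\Or^m$. Since $q\psi_i=(\Sigma\psi_i)q$ for $i\le m-2$, we have $qW=(\Sigma\iota_{m-1})\pi_m$. Next, $\psi_i$ sends chains on $[i]$ to chains on $[i-1]$. Hence $\psi_1\cdots\psi_{m-1}$ is constant on $[m-1]$, and is of the form $gq$. It follows that
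\[
\psi_1\cdots\psi_{m-1}W=g(\Sigma\iota_{m-1})\pi_m.
\]
Each $\psi_i$ fixes the chain $[m]$, and so fixes $\iota_m$ by Lemma~\ref{l:rigid}. Precomposing with $\iota_m$ therefore gives $g(\Sigma\iota_{m-1})=\iota_m$.
\end{proof}

\begin{rem}\label{r:thin}
An $m$-simplex $\sigma$ of a complicial set $X$ is thin if and only if its top cell is invertible. Indeed, a thin $m$-simplex lies in the largest $(m-1)$-complicial subset of $X$, whose $m$-cells are invertible. Conversely, extend $\sigma$ to the Street nerve of $\Or^m$. If $\sigma\iota_m$ is invertible, then $\sigma\iota_m\pi_m$ is homotopic to a simplex coming from the Street nerve of $D_{m-1}$, and such a simplex is thin. Thinness in $X$ is invariant under homotopy and congruence, so $\sigma$ is thin by Lemma~\ref{l:fold}.
\end{rem}

\subsection{Whiskering simplices}

Let $1\le j\le r$ and $e\in\{0,1\}$. Let $G$ be the gaunt $\omega$-category freely generated by an $r$-cell $x$ and a $j$-cell $a$ for which the composite
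\[
z=a\circ_{j-1}x\quad\text{if }e=1,\qquad z=x\circ_{j-1}a\quad\text{if }e=0
\]
is defined. Let $G^\circ\subseteq G$ be generated by $a$ and the boundary of $x$. By the Segal conditions, $G=D_r\amalg_{D_{j-1}}D_j$ and $G^\circ=\partial D_r\amalg_{D_{j-1}}D_j$ are pushouts in $\Cat_\omega$.

\begin{lemma}\label{l:whisker}
There are a simplex $\xi\colon\Or^{r+1}\to G$, adjacent vertices $k,l$ with $0<l<r+1$, and a $k$-critical $j$-face $F$ of parity $e$, with the following properties.
\begin{enumerate}
\item The faces $d_k$, $d_l$ and $F$ of $\xi$ have top cells $x$, $z$ and $a$.
\item Every face other than $F$ containing $\{k,l\}$ is thin, and $\xi$ is $l$-complicial.
\item The map $\xi$ sends $\Or(L)$ into $G^\circ$. It sends $c_l$ to the identity context and $c_k$ to composition with $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $j=1$. Then $G=D_r\times_{[1]}[2]$, where $D_r\to[1]$ is bijective on objects and $[2]\to[1]$ is $s^e$. Define $\xi$ by its two components:
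\[
\begin{aligned}
e=1:&\quad\xi=\bigl(\pi_rs^r,\,(0,\dots,0,1,2)\bigr),&&(k,l)=(r+1,r);\\
e=0:&\quad\xi=\bigl(\pi_rs^0,\,(0,1,\dots,1,2)\bigr),&&(k,l)=(0,1).
\end{aligned}
\]
Put $F=\{k,l\}$. Then (1) is immediate. On a larger face containing $F$ the first component is degenerate and the second takes values in a $1$-category, so the face is thin.

For general $j$, start from the simplex just constructed for the pair $(1,r-j+1)$ and apply $(-)^+$ a total of $j-1$ times. Keep $k$ and $l$, and add the $j-1$ new vertices to $F$. The description of the faces of $\sigma^+$ gives (1) and the first half of (2). The only element of $F$ between $k$ and any gap is $l$, so $F$ is $k$-critical, and its parity is $e$. The second neighbour of $l$ is not in $F$, so $\xi$ is $l$-complicial.

All cells of $G$ of dimension less than $r$ lie in $G^\circ$, and all $r$-faces of $L$ contain $\{k,l\}$. So $\xi$ sends the atoms of $\Or(L)$, and hence all its cells, into $G^\circ$. Every face that is critical for $k$ or $l$ contains $\{k,l\}$, and $F$ is not $l$-critical. By (O2), all the cells forming $c_k$ and $c_l$ are therefore sent to identities, except for the cell of $c_k$ whose top chain contains $F$. This cell is $a_j$ if $e=1$ and $b_j$ if $e=0$. It is sent to a whiskering of $a$, and the only whiskering of $a$ in $G$ is $a$ itself.
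\end{proof}

\section{Fibrations of arbitrary variance}\label{s:fibrations}

We now define the simplicial notion of fibration and compare it with the enriched one. Fix an oriental nerve $\rN$ and a fibration $p\colon\E\to\B$ between fibrant objects of $\mathcal M$.

\subsection{Cartesian simplices}

The following definitions refer only to the map of stratified sets $\rN p$. A horn $h\colon\Lambda^m_k\to\rN\E$ lies \emph{over} an $m$-simplex $\bar\sigma$ of $\rN\B$ if $\bar\sigma$ extends $ph$. A \emph{filler} is then a lift of $\bar\sigma$ extending $h$.

\begin{define}
A \emph{marking} $M$ consists of sets $M_{j,e}$ of $j$-simplices of $\rN\E$, for $j\ge1$ and $e\in\{0,1\}$, each containing the thin $j$-simplices. A horn $\Lambda^m_k\to\rN\E$ is \emph{$M$-admissible} if it sends each proper $k$-critical face, of dimension $j$ and parity $e$ say, into $M_{j,e}$. We call $M$ \emph{cancellative} if the following hold.
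\begin{enumerate}
\item[(M1)] If $\sigma$ is a $k$-complicial $(j+1)$-simplex and those of $d_{k-1}\sigma$ and $d_{k+1}\sigma$ which exist lie in $M_{j,e}$, then $d_k\sigma$ lies in $M_{j,e}$.
\item[(M2)] Every $M$-admissible horn over a thin simplex has a thin filler.
\item[(M3)] Let $\sigma$ be a thin $m$-simplex, with $m\geq2$, whose restriction to $\Lambda^m_k$ is $M$-admissible. If $pd_k\sigma$ and all $d_i\sigma$ with $i\ne k$ are thin, then $d_k\sigma$ is thin.
\end{enumerate}
\end{define}

\begin{define}\label{d:fib}
A $j$-simplex of $\rN\E$ is \emph{$e$-cartesian} if it lies in $M_{j,e}$ for some cancellative marking $M$. A horn is \emph{admissible} if each of its proper critical faces of parity $e$ is $e$-cartesian, for $e=0,1$.

The map $\rN p$ is a \emph{$T$-fibration} if, for all $(m,e)\in T$ and $k\equiv e\pmod 2$, every admissible horn $\Lambda^m_k\to\rN\E$ over any simplex of $\rN\B$ has an $e$-cartesian filler.
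\end{define}

The purpose of this section is to establish the following result.

\begin{thm}\label{t:main}
A simplex of $\rN\E$ is $e$-cartesian if and only if its top cell is stably $e$-cartesian, and these simplices form a cancellative marking. For every type $T$ the following are equivalent.
\begin{enumerate}
\item[(a)] The functor $p$ is an enriched $T$-fibration.
\item[(b)] The map $\rN p$ is a $T$-fibration.
\item[(c)] There is a cancellative marking $M$ such that, for all $(m,e)\in T$, every horn $\Lambda^m_e\to\rN\E$ with thin proper critical faces, over any simplex, has a filler in $M_{m,e}$.
\end{enumerate}
If $M$ is as in \textup{(c)} and $(m,e)\in T$, then $M_{m,e}$ is the set of all $e$-cartesian $m$-simplices.
\end{thm}

The proof is given at the end of the section. Until then, $C$ denotes the marking for which $C_{j,e}$ consists of the simplices with stably $e$-cartesian top cell.

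\subsection{Filling horns}

Let $k,l\in[m]$ be adjacent and let $h\colon\Or(L)\to X$ be a map in $\Cat_\omega$. It determines three mapping categories $H_k$, $H_l$ and $H$ of $X$ of depth $m-1$. They are given by the boundaries of $\at{d_k}$, of $\at{d_l}$, and of the source of $\iota_m$. By Notation~\ref{n:context} we have contexts
\[
H_k\xrightarrow{\ c_k\ }H\xleftarrow{\ c_l\ }H_l.
\]

\begin{lemma}\label{l:horn}
The space of extensions of $h$ to $\Or(\Lambda^m_k)$ is the space of objects $x_l\in H_l$. The space of extensions to $\Or^m$ is the space of triples $(x_k,x_l,\theta)$, where $x_k\in H_k$, $x_l\in H_l$, and $\theta$ is an arrow
\[
c_k(x_k)\to c_l(x_l)\quad\text{if $k$ is odd},\qquad c_l(x_l)\to c_k(x_k)\quad\text{if $k$ is even}.
\]
Here $\theta$ is the top cell. These identifications are natural in $(X,h)$.
\end{lemma}

\begin{proof}
By (O3), $\Or^m$ is obtained from $\Or(L)$ by attaching $\at{d_l}$, $\at{d_k}$ and $\iota_m$ in turn. The source and target of $\iota_m$ are given by Proposition~\ref{p:decomp}, applied to $k$ and to $l$.
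\end{proof}

\begin{prop}\label{p:fill}
Consider a $C$-admissible horn $\Lambda^m_k\to\rN\E$ over a simplex with top cell $\beta$. Let $e\equiv k\pmod2$, and let $y$ be the image under the horn of the $e$-end of $\iota_m$. Taking top cells gives an equivalence from the space of solutions of this lifting problem in $\Cat_\omega$ to the space of lifts of $\beta$ with $e$-end $y$.
\end{prop}

\begin{proof}
Choose a neighbour $l$ of $k$, and apply Lemma~\ref{l:horn} to $\E$ and to $\B$, writing bars for the data in $\B$. Then $y=c_l(x_l)$. A solution is a lift $x_k$ of $\bar x_k$ together with a lift of $\beta$ joining $c_k(x_k)$ and $y$. By (O2) and Remark~\ref{r:stable}, the images of the $a_j$ are $1$-cartesian and those of the $b_j$ are $0$-cartesian. So $H_k\simeq H\times_{\bar H}\bar H_k$ by Lemma~\ref{l:context}. Thus $c_k$ identifies lifts of $\bar x_k$ with lifts of the $(1-e)$-end of $\beta$, and the claim follows.
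\end{proof}

\begin{prop}\label{p:cancel}
The marking $C$ is cancellative.
\end{prop}

\begin{proof}
An invertible cell has an invertible lift with any prescribed source or target. So (M2) follows from Proposition~\ref{p:fill}.

For the other two axioms, let $x$ be the top cell of $d_k\sigma$. One end of the top cell of $\sigma$ is $c_k(x)$; call the other $y$. Since $\sigma$ is thin, $c_k(x)$ is equivalent to $y$. By (O2), $y$ is a composite of whiskerings of top cells of faces $d_i\sigma$ with $i\ne k$.

In the situation of (M1) all these faces lie in $C_{j,e}$, so $y$ is stably $e$-cartesian. All critical faces are thin, so the cells forming $c_k$ are invertible. Composing with their inverses, we recover $x$ from $y$, up to equivalence, by whiskering and by composing with invertible $j$-cells. Hence $x$ is stably $e$-cartesian.

In the situation of (M3), the cell $y$ and the images of $a_{m-1}$ and $b_{m-1}$ are invertible. Hence so is $c'(x)$, where $c'$ is the context formed by the $a_j,b_j$ with $j\le m-2$. Apply Lemma~\ref{l:context} to $c'$ in depth $m-2$, where $x$ is an arrow. As $c'(x)$ and $px$ are invertible, so is $x$.
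\end{proof}

\subsection{Detecting cartesian cells}

\begin{lemma}\label{l:invariance}
Suppose that $M$ satisfies \textup{(M1)}. Then whether a simplex lies in $M_{r,e}$ depends only on the equivalence class of its top cell. The resulting class of $r$-cells is closed under whiskering.
\end{lemma}

\begin{proof}
By (M1), the set $M_{r,e}$ is closed under congruence. We first show that simplices $\sigma,\sigma'$ defining homotopic maps $\Or^r\to\E$ are congruent. The map $Q(\Delta^r\times\partial\Delta^1)\to Q(\Delta^r\times\Delta^1)$ is a cofibration. So $(\sigma,\sigma')$ extends to a map $\Delta^r\times\Delta^1\to\rN\E$ whose adjoint is homotopic to that of $\sigma\circ\mathrm{pr}$. Let $\eta_i$ be its restriction to the simplex
\[
(0,0),\dots,(i,0),(i,1),\dots,(r,1).
\]
Every face of $\eta_i$ containing $\{i,i+1\}$ is homotopic to a degenerate simplex, and so is thin. Hence $d_i\eta_i$ and $d_{i+1}\eta_i$ are congruent. As $i$ runs from $0$ to $r$, these congruences connect $\sigma'$ to $\sigma$.

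Together with Lemma~\ref{l:fold}, this shows that a simplex with top cell $\alpha$ is congruent to any simplex representing $\alpha\pi_r$. The first claim follows.

Now let $x$ be an $r$-cell in the resulting class, and let $a$ be a $j$-cell, with $j<r$, composable with it on either side. They define a map $G\to\E$. Represent its composite with the map $\xi$ of Lemma~\ref{l:whisker} by a simplex. This simplex is $l$-complicial, and its face $d_k$ lies in $M_{r,e}$. Its face $d_{2l-k}$ is thin, since it contains $\{k,l\}$ and has dimension $r\ne j$. By (M1) its face $d_l$ lies in $M_{r,e}$, and the top cell of this face is the whiskering of $x$ by $a$.
\end{proof}

\begin{prop}\label{p:detect}
Every cancellative marking $M$ is contained in $C$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:invariance} it suffices to show that the top cell $a$ of a simplex in $M_{j,e}$ is $e$-cartesian. We write out the case $e=1$. The case $e=0$ is the same, using the other half of Lemma~\ref{l:whisker}.

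View $a\colon u\to v$ as an arrow in a mapping category $\E'$ of $\E$ of depth $j-1$. Let $w\in\E'$, and let $\Phi_w$ be the corresponding functor of Definition~\ref{d:cell}. We verify the hypotheses of Lemma~\ref{l:equiv} for $\Phi_w$.

Fix $r\ge j$ and $b\colon\partial D_{r-j}\to\E'(w,u)$. The data $(a,w,b)$ define a map $G^\circ\to\E$. Composing with $\xi$ gives $h\colon\Or(L)\to\E$. By Lemma~\ref{l:whisker}(3) we have $H_l=H$, the context $c_l$ is the identity, and $c_k=a\circ_{j-1}-$. So the functor induced by $\Phi_w$ on the mapping categories at $b$ is
\[
H_k\longrightarrow H\times_{\bar H}\bar H_k.
\]
An object of its target consists of $x_l\in H$, $\bar x_k\in\bar H_k$, and an equivalence $pa\circ_{j-1}\bar x_k\simeq px_l$. By Lemma~\ref{l:horn}, these give a horn $\Lambda^{r+1}_k$ over a thin simplex. Its proper critical faces are thin except for $F$, which has parity $1$ and top cell $a$. By Lemma~\ref{l:invariance} the horn is $M$-admissible. A thin filler, which exists by (M2), provides a preimage $x_k$. Thus $\Phi_w$ is essentially surjective on all mapping categories.

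Next, let $x$ be a cell of $\E'(w,u)$ of dimension $r-j\ge1$ with invertible image under $\Phi_w$. Then $a\circ_{j-1}x$ and $px$ are invertible $r$-cells. The pair $(x,a)$ defines $G\to\E$; let $\sigma$ represent its composite with $\xi$. Then $\sigma$ is thin, and its $k$-th horn is $M$-admissible as before. The simplices $d_l\sigma$ and $pd_k\sigma$ are thin by assumption. The faces $d_i\sigma$ with $i\ne k,l$ are thin by Lemma~\ref{l:whisker}(2), because $r>j$. By (M3), $x$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:cancel} and~\ref{p:detect}, $C$ is the largest cancellative marking. This is the first assertion. Proposition~\ref{p:fill} shows that (a) implies (b). Taking $M=C$ shows that (b) implies (c).

Assume (c). Let $(m,e)\in T$, let $\beta$ be an $m$-cell of $\B$, and let $y$ lift its $e$-end. By Remark~\ref{r:globular}, the composite
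\[
\Or(\Lambda^m_e)\xrightarrow{\ \pi_m\ }D_{m-1}\xrightarrow{\ y\ }\E
\]
is a horn over $\beta\pi_m$ with thin proper critical faces. It has a filler in $M_{m,e}$. The top cell of this filler is a lift of $\beta$ with $e$-end $y$, and is stably $e$-cartesian by Proposition~\ref{p:detect}. So (a) holds by Remark~\ref{r:stable}.

Finally, by the uniqueness of $e$-cartesian lifts, every $e$-cartesian $m$-cell is equivalent to the top cell of one of these fillers. Lemma~\ref{l:invariance} then gives $M_{m,e}=C_{m,e}$.
\end{proof}

By Example~\ref{e:complicial} we obtain in particular:

\begin{cor}\label{c:complicial}
A fibration between $n$-complicial sets is a $T$-fibration if and only if the functor of $(\infty,n)$-categories it presents is an enriched $T$-fibration.
\end{cor}

\section{Enriched fibrations and the coherent nerve}\label{s:enriched}

We now turn to strictly enriched categories, for which we exhibit an explicit oriental nerve.

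\subsection{The coherent nerve}

The categories enriched in $\St_{n-1}$, with respect to the cartesian product, carry the Dwyer--Kan model structure \cite[Proposition A.3.2.4]{HTT}. By \cite{Hau} it presents the $\infty$-category of $\Cat_{n-1}$-enriched $\infty$-categories, which is $\Cat_n$.

\begin{define}
The enriched category $\fC[m]$ has objects $0,\dots,m$. For $i\le j$, the mapping object $\fC[m](i,j)$ is the nerve of the poset of subsets of $\{i,\dots,j\}$ containing $i$ and $j$; for $i>j$ it is empty. Composition is given by union.

A \emph{transversal} of a simplex $S_0\subseteq\dots\subseteq S_r$, with $r\geq1$, is a sequence $v_1<\dots<v_r$ with $v_t\in S_t\setminus S_{t-1}$ such that no element of $S_0$ lies between $v_1$ and $v_r$. The simplex is \emph{thin} if it has no transversal.
\end{define}

A transversal of a composite lies in one of the two factors. A transversal of the image of a simplex under a monotone map lifts to a transversal of that simplex. So composition and the usual cosimplicial operators preserve thinness. The \emph{coherent nerve} of a fibrant enriched category is $\Nc\E=\Hom(\fC[\bullet],\E)$.

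For $m\ge2$, let $\kappa_m$ be the simplex
\[
\{0,m\}\subset\{0,1,m\}\subset\{0,1,2,m\}\subset\dots\subset[m]
\]
of $\fC[m](0,m)$. An $m$-simplex of $\Nc\E$ is \emph{thin} if it sends $\kappa_m$ to a thin simplex. An edge is thin if it is an equivalence. For $n=2$ this is the scaled coherent nerve, with all simplices above dimension $2$ declared thin.

\begin{thm}\label{t:coherent}
Let $1\le n\le\omega$, let $T$ be any type, and let $p\colon\E\to\B$ be a fibration between fibrant $\St_{n-1}$-enriched categories. Then $p$ is an enriched $T$-fibration if and only if
\[
\Nc p\colon\Nc\E\longrightarrow\Nc\B
\]
is a $T$-fibration. Whether or not this holds, a simplex of $\Nc\E$ is $e$-cartesian if and only if its top cell is stably $e$-cartesian.
\end{thm}

In view of Theorem~\ref{t:main}, what we have to show is that $\Nc$ is an oriental nerve.

\subsection{Comparison with orientals}

Write $\Box=\fC[m](0,m)$. Its underlying simplicial set is the cube $(\Delta^1)^{m-1}$. Let $\partial\Box$ be its boundary, with the induced stratification.

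A simplex of $\partial\Box$ either omits some $0<v<m$, or has some such $v$ in $S_0$. In the first case it comes from the face $d_v$. In the second it is a composite through the object $v$, and it is thin exactly when both factors are. So, just as for simplicial categories, the latching map $\fC(\partial\Delta^m)\to\fC[m]$ is a pushout of $\Sigma\partial\Box\to\Sigma\Box$ for $m\geq1$. In particular $\fC[\bullet]$ is Reedy cofibrant.

\begin{lemma}\label{l:cube}
For $m\ge2$, let $\Box^\circ\subseteq\Box$ be obtained by removing the top-dimensional simplex $\kappa_m$. Then $\partial\Box\to\Box^\circ$ is a trivial cofibration in $\St_\omega$.
\end{lemma}

\begin{proof}
The non-degenerate simplices outside $\partial\Box$ are the strictly increasing chains from $\{0,m\}$ to $[m]$. We record them as ordered partitions $U=(U_1|\cdots|U_s)$ of $\{1,\dots,m-1\}$, so that $\kappa_m=(1|2|\cdots|m-1)$.

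For $U\ne\kappa_m$, let $t$ be the least index with $U_t\ne\{t\}$, and let $U_w$ be the block containing $t$. Call $U$ \emph{long} if $U_w=\{t\}$, and \emph{short} otherwise. If $U$ is long, then $w>t$ and all elements of $U_{w-1}$ exceed $t$. So a face having $U_{w-1}$ and $\{t\}$ as consecutive differences has no transversal, and $U$ is $(w-1)$-complicial. The face $d_{w-1}U$ merges these two blocks, and $U\mapsto d_{w-1}U$ is a bijection from long to short simplices.

We attach the pairs $(U,d_{w-1}U)$ in order of increasing $s$, then increasing $t$, then decreasing $w$. When $U$ is attached, all its faces $d_iU$ with $i\ne w-1$ are already present:
\begin{itemize}
\item for $i=0$ or $i=s$, the face lies in $\partial\Box$;
\item for $0<i<t$, it is short, and its partner has the same $s$ and smaller $t$;
\item for $i=w<s$, it is short, and its partner has the same $s,t$ and larger $w$;
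\item in the remaining cases it is long, with smaller $s$.
\end{itemize}
So each step fills a complicial horn.

It remains to account for the thinness of $d_{w-1}U$. For this it is enough that $d_{w-2}U$ and $d_wU$ be thin whenever $d_{w-1}U$ is. In a transversal of $d_{w-2}U$, the term preceding $t$, if any, is smaller than $t$ and so lies in $U_{w-2}$. In a transversal of $d_wU$, the term following the one in $U_{w-1}$, if any, exceeds $t$ and so lies in $U_{w+1}$. In both cases we obtain a transversal of $d_{w-1}U$, as required.
\end{proof}

\begin{prop}\label{p:oriental}
Among $\St_\omega$-enriched categories, $\fC[\bullet]$ presents $\Or^\bullet$. For $m\geq2$, the top cell of $\kappa_m$ corresponds to $\iota_m$.
\end{prop}

\begin{proof}
We construct equivalences $\fC[m]\simeq\Or^m$ in $\Cat_\omega$, compatible with the cofaces, by induction on $m$. Since orientals are gaunt, no higher coherences arise. The cases $m\le1$ are clear. For $m\geq2$, passing to colimits over the proper faces gives $\fC(\partial\Delta^m)\simeq\Or(\partial\Delta^m)$.

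The simplex $\kappa_m$ is not thin, so $\Box^\circ\to\Box$ is a pushout of $\partial\Delta^{m-1}\to\Delta^{m-1}$. By Lemma~\ref{l:cube} and (O3), $\fC[m]$ is therefore obtained from $\Or(\partial\Delta^m)$ by attaching a single $m$-cell, the top cell of $\kappa_m$. Let $u$ and $v$ be its source and target. By (O3) again, it suffices to show that these are the source and target of $\iota_m$. For $m=2$ this is clear, so let $m\ge3$.

Every $(m-2)$-simplex $\tau$ of $\Box^\circ$ determines an $(m-1)$-cell of $\Or(\partial\Delta^m)$. Let $\zeta(\tau)$ be its top chain, and extend $\zeta$ linearly. It vanishes on thin simplices. By (O2), the top chains $u'$ and $v'$ of $u$ and $v$ are the sums of the $\zeta(d_i\kappa_m)$ over odd and even $i$, respectively. Thus $v'-u'=\zeta(\partial\kappa_m)$. In the same way $\zeta(\partial\lambda)=0$ for every $(m-1)$-simplex $\lambda$ of $\Box^\circ$, because all $m$-cells of $\Or(\partial\Delta^m)$ are identities. Hence $v'-u'$ is, up to sign, the value of $\zeta$ on the fundamental cycle of $\partial\Box$.

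There are exactly $m+1$ non-thin $(m-2)$-simplices in $\partial\Box$. They are the copies of $\kappa_{m-1}$ coming from the faces $d_i$, composed with the edge $\{0,1\}$ if $i=0$ and with the edge $\{m-1,m\}$ if $i=m$. By induction $\zeta$ takes the value $d_i$ on the $i$-th of them. So $v'-u'$ is a cycle with all coefficients $\pm1$, that is, $v'-u'=\pm\partial[m]$.

It follows that $\Or^m$ has an $m$-cell with top chain $[m]$ from $u$ to $v$ or from $v$ to $u$. By Lemma~\ref{l:rigid} this cell is $\iota_m$. The chain $v'$ contains $\zeta(d_0\kappa_m)=d_0$, which does not occur in the source of $\iota_m$. So $\iota_m$ goes from $u$ to $v$.

Finally, two maps $\Or^{m+1}\to\Or^m$ agreeing on the boundary are equal, since all $(m+1)$-cells of $\Or^m$ are identities. Compatibility with the codegeneracies therefore follows by induction from the cosimplicial identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coherent}]
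The identity functor from $\St_\omega$-enriched to $\St_{n-1}$-enriched categories is left Quillen and presents $\tau_n$. By Proposition~\ref{p:oriental}, the Reedy cofibrant object $\fC[\bullet]$ thus presents $\tau_n\Or^\bullet$. By the same proposition and Remark~\ref{r:thin}, the thin simplices of $\Nc\E$ are those with invertible top cell. So $\Nc$ is an oriental nerve, and Theorem~\ref{t:main} applies.
\end{proof}

\section{A model structure for fibrations}\label{s:model}

The conditions in Theorem~\ref{t:main} are extension properties, and they determine the marking. We use this to realize the $T$-fibrations as the fibrant objects of a model category.

\subsection{Marked stratified sets}

Fix a type $T$ and an $n$-complicial set $B$. An object of $\St^T_{/B}$ is a stratified set $X$ over $B$ with a marking $M$ such that $M_{j,e}$ consists only of the thin simplices when $(j,e)\notin T$. Morphisms are the maps over $B$ that preserve the markings. This category is locally presentable.

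For a simplicial set $K$, let $X\otimes K$ be $X\times K$, where a simplex is thin or marked when its component in $X$ is. This defines simplicial mapping sets $\Map(X,Y)$. Call an object $E$ \emph{natural} if $E\to B$ is a fibration in $\St_n$ and a $T$-fibration, and $M_{j,e}$ is the set of $e$-cartesian simplices for every $(j,e)\in T$.

\begin{thm}\label{t:model}
The category $\St^T_{/B}$ has a combinatorial simplicial model structure whose cofibrations are the monomorphisms and whose fibrant objects are the natural ones. It presents the subcategory of $(\Cat_n)_{/B}$ consisting of the enriched $T$-fibrations and the functors that preserve $e$-cartesian $j$-cells for all $(j,e)\in T$.
\end{thm}

\subsection{Construction of the model structure}

Let $S$ be a set of monomorphisms in $\St^T_{/B}$ whose extension properties express the following conditions on an object $(E,M)$:
\begin{enumerate}
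\item[(i)] the map $E\to B$ is a fibration in $\St_n$;
\item[(ii)] the axioms (M1) and (M3) hold;
\item[(iii)] the axiom (M2) holds, and for $(m,e)\in T$ and $k\equiv e\pmod2$, every $M$-admissible horn $\Lambda^m_k$ over a simplex of $B$ has a filler in $M_{m,e}$.
\end{enumerate}
For (i) we take generating trivial cofibrations over $B$, with only the thin simplices marked. For (ii) we take the evident maps that are bijective on simplices, and for (iii) the evident marked horn inclusions.

\begin{lemma}\label{l:natural}
An object $E$ has the extension property for $S$ if and only if it is natural. In that case $\Map(-,E)$ sends monomorphisms to Kan fibrations and the maps in $S$ to trivial Kan fibrations.
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{t:main}. Let $E$ be natural, and write $X^\flat$ for $X$ with only its degenerate simplices thin or marked. Since $\St_n$ is cartesian, $\Map(X^\flat,E)$ is the derived mapping space in $(\St_n)_{/B}$, and monomorphisms induce Kan fibrations between these spaces. Being thin or $e$-cartesian depends only on the equivalence class of the top cell. Hence $\Map(X,E)$ is a union of components of $\Map(X^\flat,E)$, and the claim about monomorphisms follows.

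The maps of kind (i) give trivial fibrations because $E\to B$ is a fibration. Those of kind (ii) give inclusions of components that are surjective on vertices, and hence isomorphisms. For those of kind (iii), Proposition~\ref{p:fill} identifies each fibre with a space of lifts of a cell with one end prescribed. These are either the invertible lifts of an invertible cell or the $e$-cartesian lifts, with $(m,e)\in T$. Both spaces are contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
The monomorphisms are generated by a set $I$, consisting of the boundary inclusions and the maps that make a single simplex thin or marked. Every object is cofibrant. The cylinder $-\otimes\Delta^1$ preserves colimits, and pushout-products of monomorphisms are monomorphisms.

Let $\widetilde S$ be the smallest set which contains $S$ and the pushout-products of $I$ with the two maps $\Delta^0\to\Delta^1$, and is closed under pushout-product with $\partial\Delta^1\to\Delta^1$. Under the hypotheses just checked, Olschok's theorem \cite[Theorem 3.16 and its proof]{Ols} gives a cofibrantly generated model structure with the following properties. Its cofibrations are the monomorphisms. Its fibrant objects are those with the extension property for $\widetilde S$. Its weak equivalences are the maps inducing a bijection on $\pi_0\Map(-,E)$ for every fibrant $E$.

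If $E$ is natural, Lemma~\ref{l:natural} shows that $\Map(-,E)$ sends all of $\widetilde S$ to trivial fibrations. So the fibrant objects are exactly the natural ones. The same lemma shows that the cotensors $E^K$ have the extension property for $S$, so they are fibrant. Testing against them, we see that a map is a weak equivalence if and only if it induces a homotopy equivalence on $\Map(-,E)$ for every fibrant $E$. The pushout-product axiom now follows from the corresponding property of Kan fibrations, so the model structure is simplicial.

By Corollary~\ref{c:complicial}, the fibrant objects present exactly the enriched $T$-fibrations over $B$. For fibrant $E$ and $E'$, the space $\Map(E,E')$ is the union of those components of the derived mapping space over $B$ whose points preserve the marked simplices. Every cell is equivalent to the top cell of a simplex, so these are the functors that preserve the $e$-cartesian $j$-cells for $(j,e)\in T$.
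\end{proof}

\section{Complements}\label{s:complements}

We conclude by showing that the conditions in our definitions are needed, and by relating them to those of \cite{GHL}.

\subsection{Sharpness}

By Proposition~\ref{p:fill}, a horn in a complicial set has a thin filler as soon as its proper critical faces are thin. None of these faces can be omitted, even over a point.

\begin{prop}\label{p:sharp}
Let $S$ be a proper $k$-critical face of $\Delta^m$. There is a horn $\Lambda^m_k$ in the Street nerve of a gaunt $\omega$-category which has no filler, although all its proper critical faces other than $S$ are thin.
\end{prop}

\begin{proof}
Let $\mathrm B^s\NN$ be the $s$-fold delooping of the monoid $\NN$. A map $\Or(K)\to\mathrm B^s\NN$ is an $s$-cocycle on $K$ with non-negative values. Put $j=\dim S$.

If $j=m-1$, then $S=d_i$ with $i\equiv k\pmod2$. Take the horn in $\mathrm B^{m-1}\NN$ with value $1$ on $S$ and $0$ elsewhere. A filler would have value $-1$ on $d_k$.

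Now let $j<m-1$. Choose a monotone map $f\colon[m]\to[j]$ that is bijective on $S$. The vertex $k$ is alone in its fibre, since its neighbours lie in $S$. Some fibre has at least two elements, and so contains a vertex $l\not\equiv k\pmod2$. Let $\chi$ be the $j$-cocycle with value $1$ on the sections of $f$ and $0$ elsewhere. Let $\eta$ be the $(m-1)$-cocycle with value $1$ on $d_k$ and $d_l$ and $0$ elsewhere.

Prescribing a common parity for the heights of the gaps in a fibre forces a section to take the least or the greatest element of that fibre. Hence $S$ is the only $k$-critical section. For the same reason, by (O1), exactly one section occurs in $\at{d_l}_j^+$. None occurs in $\at{d_k}_j^+$.

The $(m-1)$-cells of $\mathrm B^j\NN\times\mathrm B^{m-1}\NN$ are pairs $(s,t)\in\NN^2$. Those with $s>0$ or $t=0$ define a sub-$\omega$-category $X$. The map $(\chi,\eta)$ sends $\at{d_l}$ to $(1,1)$, so it restricts to a horn $\Lambda^m_k$ in $X$. All its proper critical faces other than $S$ are thin, because $\chi$ and $\eta$ vanish on them. The only filler in the product is $(\chi,\eta)$, which sends $\at{d_k}$ to $(0,1)\notin X$.
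\end{proof}

\begin{rem}
For finite $n$, the axiom (M3) follows from (M1) and (M2). Indeed, by Lemma~\ref{l:equiv} it is then not needed in Proposition~\ref{p:detect}, and any marking contained in $C$ satisfies it.

For $n=\omega$ it cannot be dropped. Let $W$ be the free strict $\omega$-category obtained from two points by the small object argument for the maps $\partial D_r\to D_r$. It is gaunt, and its mapping categories of all depths are non-empty. Let $\E$ be $\Sigma W$ with a terminal object $t$ adjoined, and let $p\colon\E\to[1]$ have fibres $\Sigma W$ and $\{t\}$. For the edge $1\to t$, each $\Phi_w$ is either an equivalence or the map $W\to\ast$. So this edge is not cartesian. However, by Lemma~\ref{l:horn}, adding it to the thin edges in $M_{1,1}$, with only thin simplices marked otherwise, gives a marking that satisfies (M1) and (M2).
\end{rem}

\subsection{The case of $\infty$-bicategories}

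For $n=2$ all simplices above dimension $2$ are thin, so only the critical faces of dimension at most $2$ matter. For $m\geq3$ they are the following.
\[
\begin{array}{c|c|c}
\text{horn}&\text{parity }1&\text{parity }0\\ \hline
\Lambda^m_k,\ 0<k<m&\{k-1,k,k+1\}&\text{none}\\
\Lambda^m_0&\text{none}&\{0,1\},\ \{0,1,m\}\\
\Lambda^m_m&\{m-1,m\}&\{0,m-1,m\}
\end{array}
\]
These are the edges and triangles that occur in the lifting properties of \cite{GHL}. In the terminology used there, (M2) shows that a $1$-cartesian triangle is left and right $p$-inner. It also shows that a $0$-cartesian triangle is left $p$-outer if its left leg is cocartesian, and right $p$-outer if its right leg is cartesian.

For $n=2$, Theorem~\ref{t:coherent} thus has the same nerve, the same enriched notion and the same distinguished faces as \cite[Theorem 4.2.4]{GHL}. The difference is that closure under whiskering enters through the definition of a cartesian simplex, in the same way for all variances.

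\begin{warning}
The definition of a 2-outer fibration in \cite[Definition 2.2.3]{GHL} asks that all left $p$-outer triangles be closed under right whiskering. This has to be restricted, for instance to triangles whose left leg is degenerate, which is the case that the proof of the comparison uses. The same goes for the dual condition.

To see this, let $\E$ be the $2$-category of finite posets and let $\B$ be a point. Then $p$ is an enriched fibration of every type. The triangle with vertices $\emptyset,\ast,\ast$ is left $p$-outer, as its last vertex is terminal. Its right whiskering by $1\colon\ast\to[1]$ is not. Indeed, consider the horn $\Lambda^3_0$ with vertices $\emptyset,\ast,\ast,[1]$, whose edges $\{1,3\}$ and $\{2,3\}$ pick out $1$ and $0$. A filler would give $1\le0$.
\end{warning}

\end{document}
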